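\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathcal{R}}
\newcommand{\size}{\mathbf{s}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\opt}{\mathsf{OPT}}

\title{A Short Analysis of Move To Front for\\ Dynamic Vector Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In MinUsageTime Dynamic Vector Bin Packing, jobs with $d$-dimensional resource demands arrive and depart over time. They must be assigned to servers online so that the total time for which servers are in use is small. Murhekar, Arbour, Mai, and Rao proved that the competitive ratio of the Move To Front algorithm is at most $(2\mu+1)d+1$, where $\mu$ is the ratio of the longest job duration to the shortest.

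We give a simpler proof of this theorem, for every $d$ and every real $\mu\ge1$, by accounting for the empty space in the servers other than the one used last. An arrival or a departure creates no more of this space than the size of the job concerned, and the space lasts for at most $\mu$ time units. These two facts give the bound. For integer $\mu$, one rounding step improves it to $(2\mu+1)d$, which for $d=1$ is the bound conjectured by Kamali and L\'opez-Ortiz.
\end{abstract}

\section{Introduction}
A cloud service that rents servers pays for the time during which they run. Li, Tang, and Cai~\cite{LTC} modelled the resulting dispatching problem as \textit{MinUsageTime Dynamic Bin Packing}. Items (jobs) arrive online, each is placed irrevocably in a bin (server), and each departs at a time not known in advance. The cost is the total time for which bins are non-empty. Since a job needs several resources at once, Murhekar, Arbour, Mai, and Rao~\cite{MAMR} extended the model to $d$-dimensional sizes, calling it \textit{Dynamic Vector Bin Packing} (DVBP). Competitive ratios are expressed in terms of $d$ and the ratio $\mu$ of the longest item duration to the shortest.

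The Move To Front algorithm places each item in the most recently used bin that has room for it. Kamali and L\'opez-Ortiz~\cite{KL} introduced it for $d=1$ and proved an asymptotic competitive ratio of at most $6\mu+7$. As reported in~\cite{MAMR}, they conjectured the bound $2\mu+1$. The main theorem of~\cite{MAMR} is the bound $(2\mu+1)d+1$ for all $d$.

\paragraph{Earlier proofs.}
The proof in~\cite{MAMR} cuts the usage period of each bin into intervals, according to whether the bin is the most recently used one. Each interval in which it is not is charged to the item that displaced the bin and to all the items then inside it. One item may be charged for many intervals, so the sum is regrouped by item and the total length of these intervals is bounded.

Two later analyses count the bins that are open at a fixed time. Li, Masoori, Narayanan, and Pankratov~\cite{LMNP} obtain the weaker bound $3\mu d+1$ for a class of algorithms containing Move To Front. They divide the open bins into old and new ones, order each group, and find in each bin but the first an item that its predecessor rejected. Lee and Tang~\cite{LT} prove the bound $(2\mu+1)d+1$ for a related algorithm, Round Robin Next Fit. They use the same kind of intervals as~\cite{MAMR}, duplicate the displacing items, and prolong both the originals and the duplicates so that they cover these intervals. Their argument carries over to Move To Front, and it is the simplest earlier route to the theorem that we know.

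Each of these proofs pays for a bin with the \textit{set of items} that it held at an earlier rejection, and then has to control how long an item can go on serving in such sets.

\subsection{Our Contributions}
\begin{itemize}[leftmargin=*]
\item We prove the bound $(2\mu+1)d+1$ by following one number per bin, its present empty space (Theorem~\ref{thm:main}). The algorithm is examined only one arrival or departure at a time, and each item pays for empty space once when it arrives and once when it departs. The proof uses no decomposition into intervals, no ordering of the open bins, no record of their past contents, and no auxiliary instance. The estimate it reaches is that of~\cite{MAMR}, up to the choice of norm; what is new is the derivation.
\item The same argument gives the bound $(2\lceil\mu\rceil+1)d$ (Theorem~\ref{thm:int}). This proves the conjecture of Kamali and L\'opez-Ortiz when $\mu$ is an integer.
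\end{itemize}

Several ingredients are borrowed. The observation that a bin has less room than the item it rejects underlies the classical analysis of Next Fit~\cite{J}. The lower bounds on the optimum, and the idea of paying for one distinguished bin with the span, are as in~\cite{KL,MAMR}. Looking back $\mu$ time units from a fixed time and then integrating is as in~\cite{LMNP}. The rounding step in Theorem~\ref{thm:int} follows the analysis of Next Fit for $\mu=d=1$ by Masoori, Narayanan, and Pankratov~\cite{MNP}. Everything we use is proved below.

\subsection{Further Related Work}
The competitive ratio of Move To Front is at least $\max\{2\mu,(\mu+1)d\}$. That of First Fit lies between $(\mu+1)d$ and $(\mu+2)d+1$, and that of Next Fit between $2\mu d$ and $2\mu d+1$; all of these bounds are in~\cite{MAMR}. The algorithms are compared on synthetic inputs in~\cite{KL,MAMR,LMNP} and on data-center traces in~\cite{LT}.

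\paragraph{Organization.} Section~\ref{sec:prelim} fixes the model and bounds the optimum from below. Section~\ref{sec:mtf} proves the main theorem, Section~\ref{sec:int} sharpens it for integer $\mu$, and Section~\ref{sec:conclusion} discusses the scope of the argument.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Problem Definition}
\paragraph{Problem Instance.} An instance is a finite list $\R$ of items. Item $r$ has a size $\size(r)\in[0,1]^d$, arrives at time $a(r)$, departs at time $e(r)$, and is \textit{active} during $[a(r),e(r))$. Time is scaled so that $1\le e(r)-a(r)\le\mu$ for all $r$. The total time for which some item is active is $\spn(\R)$.

Arrivals and departures are called \textit{events}. Simultaneous events are processed one by one, and the state \textit{at time $t$} is the state after all events at times up to and including $t$. Integrals are taken over the whole real line.

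\paragraph{Problem Objective.} An arriving item must be placed at once, and permanently, in a bin in which it \textit{fits}: the sizes of the items in a bin must sum to at most $1$ in each coordinate. A bin is \textit{open} from the arrival of its first item until it becomes empty, and it is not used again. If an algorithm has $N(t)$ open bins at time $t$, its cost is $\int N(t)\,dt$.

\paragraph{Competitive Ratio.} Let $\opt(\R,t)$ be the least number of bins that can hold the items active at time $t$. As in~\cite{MAMR}, the offline optimum may repack items, so its cost is $\opt(\R)=\int\opt(\R,t)\,dt$. An algorithm has competitive ratio at most $\alpha$ if its cost is at most $\alpha\cdot\opt(\R)$ on every instance $\R$.

\subsection{The Move To Front Algorithm}
Move To Front (MF) keeps its open bins in a list. It places an arriving item in the first bin of the list in which the item fits, or in a new bin if there is none, and moves that bin to the front. Call the bin that received the latest item the \textit{current} bin. As long as it is open, the current bin is at the front of the list. Hence MF has the following property, which is the only one we need:
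\begin{equation}\label{eq:rule}
\text{if the current bin is open and the arriving item fits in it, the item is placed there.}\tag{$*$}
\end{equation}

\subsection{Lower Bounds on the Optimum Cost}
The \textit{weight} $w(r)$ of an item is the sum of the coordinates of $\size(r)$. We write $w(B)$ for the total weight of the items presently in bin $B$, and $L(t)$ for the total weight of the items active at time $t$.

\begin{lemma}\label{lem:opt}
We have $\spn(\R)\le\opt(\R)$ and $\sum_{r\in\R}w(r)\le\int L(t)\,dt\le d\cdot\opt(\R)$.
\end{lemma}
\begin{proof}
The first inequality holds because $\opt(\R,t)\ge1$ whenever an item is active, and the second because every item is active for at least one time unit. A bin holds weight at most $d$, so $L(t)\le d\cdot\opt(\R,t)$, which gives the third.
\end{proof}

\section{Upper Bound on the Competitive Ratio of Move To Front}\label{sec:mtf}

\begin{theorem}[Murhekar, Arbour, Mai, and Rao~\cite{MAMR}]\label{thm:main}
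For every $d$-dimensional instance $\R$,
\[\cost(MF,\R)\le\big((2\mu+1)d+1\big)\cdot\opt(\R).\]
\end{theorem}

Define the \textit{gap} of a bin $B$ to be $\max\{0,1-w(B)\}$ if $B$ is open and not current, and $0$ otherwise. Let $G(t)$ be the sum of all gaps at time $t$. The weight and the gap of an open bin that is not current add up to at least $1$, so
\begin{equation}\label{eq:count}
N(t)\le 1+L(t)+G(t).
\end{equation}
It remains to bound $G$. We first show that an event creates little gap.

\begin{claim}\label{clm:create}
The arrival or departure of an item $r$ increases at most one gap, and by at most $w(r)$.
\end{claim}
\begin{proof}
A departure affects only the bin of $r$, whose weight drops by $w(r)$. At an arrival, the bin that receives $r$ becomes current and has gap $0$. The only other gap that can change is that of the previously current bin $B$, if $B$ is open and does not receive $r$. In that case $r$ does not fit in $B$, by~\eqref{eq:rule}, so $1-w(B)<w(r)$.
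\end{proof}

Next we show that gaps do not last. Give the arrival and the departure of each item $r$ the weight $w(r)$, and let $E(t)$ be the total weight of the events in $(t-\mu,t]$.

\begin{claim}\label{clm:expire}
$G(t)\le E(t)$ for every $t$.
\end{claim}
\begin{proof}
A bin that is open at time $t$ holds an item that arrived in $(t-\mu,t]$, and its gap was $0$ just after that arrival. Its gap at time $t$ is therefore at most the sum of the increases of that gap during $(t-\mu,t]$. Sum over the bins and apply Claim~\ref{clm:create}.
\end{proof}

Each item has two events, and each event counts towards $E(t)$ for $\mu$ time units, so $\int E(t)\,dt=2\mu\sum_{r\in\R}w(r)$. Integrating~\eqref{eq:count} over the times at which some item is active, and using Claim~\ref{clm:expire} and Lemma~\ref{lem:opt}, we get
\[
\cost(MF,\R)\;\le\;\spn(\R)+\int L(t)\,dt+2\mu\sum_{r\in\R}w(r)\;\le\;(1+d+2\mu d)\cdot\opt(\R).
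\]
This proves Theorem~\ref{thm:main}.\qed

\section{Improved Upper Bound for Integer \texorpdfstring{$\mu$}{mu}}\label{sec:int}
When $\mu$ is an integer, rounding before we integrate removes the additive $1$ from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:int}
For every $d$-dimensional instance $\R$,
\[\cost(MF,\R)\le(2\lceil\mu\rceil+1)\,d\cdot\opt(\R).\]
In particular, for $d=1$ and integer $\mu$, the competitive ratio of Move To Front is at most $2\mu+1$.
\end{theorem}
\begin{proof}
Let $m=\lceil\mu\rceil$. Durations are at least $1$, so an item that arrives in $(x-1,x]$ is active at time $x$, and an item that departs in $(x-1,x]$ is active at time $x-1$. Apply this for $x=t,t-1,\dots,t-m+1$. Since $L(x)\le d\cdot\opt(\R,x)$ for all $x$, it follows that $L(t)+E(t)$ is at most the integer
\[
K(t)=d\cdot\Big(\opt(\R,t)+\sum_{j=0}^{m-1}\big(\opt(\R,t-j)+\opt(\R,t-j-1)\big)\Big).
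\]
As $\int K(t)\,dt=(2m+1)d\cdot\opt(\R)$, it suffices to show that $N(t)\le K(t)$.

If $N(t)\le1$, then $N(t)\le\opt(\R,t)\le K(t)$. Otherwise some open bin $B$ is not current at time $t$. It received an item in $(t-\mu,t]$, so it ceased to be current within this window, at the arrival of an item $r$ that did not fit in it. At that moment $1-w(B)<w(r)$, and also $0<w(r)$, because an item of size zero always fits. This event thus increased the gap of $B$ by strictly less than $w(r)$, and the proof of Claim~\ref{clm:expire} gives $G(t)<E(t)$. By~\eqref{eq:count} we have $N(t)<1+K(t)$, and both sides are integers.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
The proof gives a meaning to each term of the ratio $1+d+2\mu d$. The first pays for the current bin, the second for occupied space, and the third for empty space, which every item creates at most twice and which lasts at most $\mu$ time units.

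Both theorems hold for every algorithm with property~\eqref{eq:rule}, however it places the items that do not fit in the current bin. Round Robin Next Fit~\cite{LT} and Next Fit are such algorithms. Since the ratio of Next Fit is at least $2\mu d$~\cite{MAMR}, no argument that uses only~\eqref{eq:rule} can improve the leading term. Theorem~\ref{thm:int} does not settle the conjectured bound $2\mu+1$ for non-integer $\mu$, and we leave that case open.

\end{document}
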